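\documentclass[reqno]{amsart}
\usepackage{amsmath, amssymb}

\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{rem}{Remark}

\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\nm}[1]{\left\|#1\right\|}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\def\de{\partial}
\def\om{\omega}
\def\Om{\Omega}
\def\ep{\varepsilon}
\def\rtri{\mathbb{R}^3}
\def\Rey{\mathcal{R}}
\def\We{\mathcal{W}}
\def\M{\mathcal{M}}
\def\DD{\mathcal{D}}
\def\KK{\mathcal{K}}
\def\SS{\mathcal{S}}
\def\PP{\mathbb{P}}
\def\d{\,\mathrm{d}}
\def\u{\mathbf{u}}
\def\ve{\mathbf{v}}
\def\w{\mathbf{w}}
\def\x{\mathbf{x}}
\def\y{\mathbf{y}}
\def\z{\mathbf{z}}
\def\e{\mathbf{e}}
\def\f{\mathbf{f}}
\def\bc{\mathbf{c}}
\def\B{\mathbf{B}}
\def\C{\mathbf{C}}
\def\F{\mathbf{F}}
\def\G{\mathbf{G}}
\def\bH{\mathbf{H}}
\def\bS{\mathbf{S}}
\def\U{\mathbf{U}}
\def\Z{\mathbf{Z}}
\def\bnul{\mathbf{0}}
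\def\ze{\boldsymbol{\zeta}}
\def\bphi{\boldsymbol{\phi}}
\def\bpsi{\boldsymbol{\psi}}

\begin{document}

\title[The wake of a second grade fluid]{A short proof of the wake structure for the 3D steady flow of a second grade fluid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Second grade fluid, exterior domain, Oseen problem, anisotropic weights}
\subjclass{35Q35, 76D03, 76A05}

\begin{abstract}
We give a short proof of a theorem of Konieczny and Kreml: for small Reynolds and Weissenberg numbers there is a steady flow of a second grade fluid around a three-dimensional obstacle, and it decays almost as fast as the Oseen fundamental solution. The original argument rests on Koch's weighted estimate for the second gradient of the Oseen tensor. Here that tensor is not used. We commute the weight with a scalar singular integral and bound the commutator by Young's inequality in Lorentz spaces.
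\end{abstract}

\maketitle

\section{Introduction}

Let an incompressible fluid of second grade flow steadily around a compact obstacle $\DD$, with a nonzero constant velocity at infinity. In dimensionless variables $B_\kappa\subset\DD\subset\overline{B_1}$ for some $\kappa>0$, where $B_r=B_r(\bnul)$, and the fluid fills the exterior domain $\Om=\rtri\setminus\DD$. Its velocity $\u+\e_1$ and pressure $P$ obey
\begin{multline}\label{model}
-\Delta\u-\We[(\u+\e_1)\cdot\nabla]\Delta\u+\Rey\de_1\u+\Rey\nabla P\\
=\Rey\f-\Rey(\u\cdot\nabla)\u+\We\dv[(\nabla\u)^T(\nabla\u+(\nabla\u)^T)]
\end{multline}
and
\begin{equation}\label{side}
\dv\u=0\ \text{ in }\Om,\qquad \u=-\e_1\ \text{ on }\de\Om,\qquad \u\to\bnul\ \text{ as }\abs{\x}\to\infty.
\end{equation}
Here $\Rey$ and $\We$ are the Reynolds and Weissenberg numbers and $\f=\dv\bH$ is the external force; see \cite[Section 1]{KK} for the derivation. Our conventions are $(\nabla\u)_{ij}=\de_ju_i$ and $(\dv\bH)_i=\sum_j\de_jH_{ij}$.

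The decomposition of Mogilevskii and Solonnikov \cite{MoSo} replaces (\ref{model}) by
\begin{gather}
q+\We[(\u+\e_1)\cdot\nabla]q=\Rey P,\label{Pr1}\\
-\Delta\u+\Rey\de_1\u+\nabla q=\z,\label{Pr2}\\
\z+\We[(\u+\e_1)\cdot\nabla]\z=\dv\C(\u,q),\label{Pr3}
\end{gather}
where
\begin{multline}\label{defC}
\C(\u,q)=\Rey\bH-\Rey\u\otimes\u+\We(\nabla\u)^T(\nabla\u+(\nabla\u)^T)\\
-\We q(\nabla\u)^T+\Rey\We\,\de_1\u\otimes(\u+\e_1).
\end{multline}
The unknown is the pair $(\u,q)$, from which (\ref{Pr1}) and (\ref{Pr2}) determine $P$ and $\z$. The wake is described by the function $s(\x)=\abs{\x}-x_1$ and the weights
\[
\mu_B^{A,\om}(\x,\Rey)=\abs{\x}^\om(1+\Rey\abs{\x})^{A-\om}(1+\Rey s(\x))^B .
\]
We write $F\in L^p(\Om,w)$ if $wF\in L^p(\Om)$. Our aim is a new proof of the following result, which is \cite[Theorem 1]{KK}.

\begin{theo}\label{maintheo}
Let $k\geq3$, let $\Om$ be of class $C^{k+1}$, and let $\f=\dv\bH$ with $\bH\in W^{k,2}(\Om)$.

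(i) For every $K\geq K_0(\Om,k)$ there are $\Rey_0,\We_0>0$ such that, for $\Rey\in(0,\Rey_0)$ and $\We\in(0,\We_0)$, problem (\ref{side})--(\ref{Pr3}) has exactly one solution satisfying
\[
\Rey^{\frac14}\nm{\u}_4+\nm{\nabla\u}_{k,2}+\nm{q}_{k,2}\leq K.
\]

(ii) Suppose also that $\f,\bH\in L^p(\Om,\mu_{1-2/p}^{3/2-3/p,\,2\om}(\cdot,\Rey))$ for some $p>6$. After decreasing $\Rey_0$ and $\We_0$, this solution satisfies
\begin{align*}
\u&\in (L^p\cap L^\infty)(\Om,\mu_{1-2/p}^{1-3/p,\,\om}(\cdot,\Rey)),\\
\nabla\u,\nabla^2\u&\in L^p(\Om,\mu_{1-2/p}^{3/2-3/p,\,\om}(\cdot,\Rey)),\\
q,\nabla q&\in L^p(\Om,\mu_{1/2-2/p}^{1-3/p,\,\om}(\cdot,\Rey)).
\end{align*}
\end{theo}

\begin{rem}\label{remomega}
For fixed $\Rey>0$ and any real $\om$, the weight $\mu_B^{A,\om}(\cdot,\Rey)$ is comparable on $\Om$ with $\abs{\x}^A(1+s)^B$. As sets, the spaces in (ii) therefore depend neither on $\om$ nor on $\Rey$. In particular, (ii) gives $\abs{\u(\x)}\leq C(\Rey)\abs{\x}^{-1+3/p}(1+s(\x))^{-1+2/p}$.
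\end{rem}

\begin{rem}
The proof in \cite{KK} needs $\Rey^{\om-1}\We$ to be small. Below, the two numbers are small independently of each other.
\end{rem}

As in \cite{KK}, the solution is a fixed point of the map
\[
\M:(\w,\tau)\mapsto\z\mapsto(\u,q),
\]
where $\z$ solves the transport equation
\begin{equation}\label{transport}
\z+\We[(\w+\e_1)\cdot\nabla]\z=\dv\C(\w,\tau)
\end{equation}
and $(\u,q)$ solves the Oseen problem (\ref{Pr2}), (\ref{side}). For related existence and decay results see \cite{NoSeVi} and \cite{NoPo}. The difficulty is that (\ref{defC}) contains a term linear in $\nabla\u$, so the Oseen estimates must not lose anything in the weight. In \cite{KK} this is overcome by Koch's theorem \cite{Koch} on the second gradient of the Oseen tensor. It is combined there with the convolution estimates of \cite{KrNoPo}, five representation formulas, and a study of their boundary integrals in three regions.

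We use none of these results. The obstacle is replaced by a compactly supported force, after which $\u$ is the Helmholtz projection of a convolution with the scalar kernel $e^{-\Rey s/2}/(4\pi\abs{\x})$. This kernel decays exponentially outside the wake. One pointwise inequality for the weight then reduces the estimates of both $\u$ and $\nabla\u$ to a single positive operator (Theorem \ref{scalar}). Our weights are exact powers of $\abs{\x}$ times a power of $1+\Rey s$, so the dependence on $\Rey$ follows by scaling. Finally, the weighted norm of the pressure is not needed in the iteration.

Several ideas are borrowed. The scalar operator $-\Delta+\de_1$ was used to study the Oseen system in weighted spaces by Farwig \cite{Fa1,Fa2} and by Amrouche and Razafison \cite{AmRa}. Commuting a singular integral with a weight is Stein's device \cite{St57}, introduced for powers of $\abs{\x}$. The Muckenhoupt property of the wake weights is known from \cite{Fa2,KrNoPo}. Theorems \ref{Oseenex} and \ref{trans} are classical, see \cite{Ga} and \cite{No}. We include short proofs of these three facts, so that only the tools (A)--(D) below and textbook material are quoted.

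\section{Preliminaries}

Throughout, $0<\Rey,\We\leq1$, and constants $C$ do not depend on $\Rey$ or $\We$. The norms of $L^p$ and $W^{m,p}$ are $\nm{\cdot}_p$ and $\nm{\cdot}_{m,p}$, the weak Lebesgue space is $L^{r,\infty}$, and $r'=r/(r-1)$. We write $\x=(x_1,\x')$. For $1\leq m\leq k$, let $V_m$ be the space of pairs on $\Om$ with finite norm
\[
\nm{(\u,q)}_{V_m}=\Rey^{\frac14}\nm{\u}_4+\nm{\nabla\u}_{m,2}+\nm{q}_{m,2}.
\]
By Sobolev's inequalities, $\u$ tends to zero at infinity for such pairs, and
\begin{equation}\label{sob}
\nm{\u}_6+\nm{\u}_\infty\leq C\nm{\nabla\u}_{1,2},\qquad
\nm{\u}_{C^{k-1}(\overline\Om)}+\nm{q}_{C^{k-2}(\overline\Om)}\leq C\nm{(\u,q)}_{V_k}.
\end{equation}
We shall use four standard tools, in which $1<p,r<\infty$.

\smallskip
(A) \emph{Young's and H\"older's inequalities in Lorentz spaces} \cite{ON}. Let $\KK\in L^{r,\infty}(\mathbb{R}^n)$. Convolution with $\KK$ is bounded from $L^m$ to $L^l$ if $1<m<l<\infty$ and $\frac1l=\frac1m+\frac1r-1$. If $w\in L^{r',\infty}(\mathbb{R}^n)$ and $p>r$, then $F\mapsto\KK*(wF)$ is bounded on $L^p$.

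(B) \emph{The Marcinkiewicz theorem} \cite[Chapter IV]{St70}. If $m$ is smooth on $\rtri\setminus\{\bnul\}$ and $\xi^\alpha D^\alpha m$ is bounded for every $\alpha\in\{0,1\}^3$, then $m$ is a Fourier multiplier on $L^p$.

(C) \emph{Muckenhoupt weights} \cite{CoFe}. If $\nm{w}_{L^p(E)}\nm{w^{-1}}_{L^{p'}(E)}\leq C\abs{E}$ for all balls $E$, then the Riesz transforms are bounded on $L^p(\rtri,w)$.

(D) \emph{Local regularity for the Stokes system} \cite[Chapters IV and V]{Ga}. Let $-\Delta\u+\nabla q=\G$ and $\dv\u=0$ in $\Om$, with $\u$ constant on $\de\Om$. Then, for $1\leq m\leq k$ and $B_1(\x)\subset\Om$,
\begin{gather}
\nm{\nabla\u}_{m,2}+\nm{q}_{m,2}\leq C\big(\nm{\G}_{m-1,2}+\nm{\nabla\u}_2+\nm{q}_2\big),\label{stokes1}\\
\nm{(\nabla^2\u,\nabla q)}_{L^p(B_{1/2}(\x))}\leq C\nm{(\G,\nabla\u)}_{L^p(B_1(\x))}.\label{stokes2}
\end{gather}

\smallskip
The function $s$ is nonnegative, subadditive and positively homogeneous. It satisfies $\abs{\nabla s}^2=2s/\abs{\x}\leq4$ and $\abs{\x'}^2\leq2\abs{\x}s$. In spherical coordinates about the $x_1$-axis,
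\begin{equation}\label{vol}
\int_{\rtri}F(\abs{\x},s(\x))\d\x=2\pi\int_0^\infty\!\!\int_0^{2\varrho}F(\varrho,s)\,\varrho\d s\d\varrho .
\end{equation}
Hence the set $\{\abs{\x}^{-2/r}\psi(s)>\lambda\}$ has measure at most $\pi\lambda^{-r}\int_0^\infty\psi^r$, so that
\begin{equation}\label{weak}
\abs{\x}^{-2/r}\psi(s(\x))\in L^{r,\infty}(\rtri)\qquad\text{whenever }0\leq\psi\in L^r(0,\infty).
\end{equation}

\subsection{Oseen problem. Representation and existence}

The operator $-\Delta+\Rey\de_1$ has the fundamental solution
\[
\Phi_\Rey(\x)=\Rey\,\Phi(\Rey\x),\qquad\Phi(\x)=\frac{e^{-s(\x)/2}}{4\pi\abs{\x}}.
\]
Since $\abs{\nabla s}^2=2s/\abs{\x}$ and $\abs{\nabla^2s}\leq C/\abs{\x}$, differentiation gives
\begin{equation}\label{kernel}
\abs{\nabla\Phi}\leq C\big(\abs{\x}^{-2}+\abs{\x}^{-3/2}\big)e^{-s/4},\qquad
\abs{\nabla^2\Phi}\leq C\big(\abs{\x}^{-3}+\abs{\x}^{-2}\big)e^{-s/4}.
\end{equation}
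Let $\PP=I-\nabla\Delta^{-1}\dv$ be the Helmholtz projection in $\rtri$. Fix $\chi\in C_0^\infty(B_3)$ with $0\leq\chi\leq1$ and $\chi=1$ on $B_2$. For a constant vector $\bc$ and a tensor $\Z\in L^2(\Om)$, consider the problem
\begin{equation}\label{Oseen}
-\Delta\u+\Rey\de_1\u+\nabla q=\dv\Z,\quad\dv\u=0\ \text{ in }\Om,\qquad\u=\bc\ \text{ on }\de\Om.
\end{equation}

\begin{theo}\label{repr}
Let $(\u,q)$ solve (\ref{Oseen}), with $\u\in L^6$, $\nabla\u\in L^2$ and $q\in L^2_{loc}(\overline\Om)$. Extend $\u$ to $\DD$ by $\bc$, and $q,\Z$ by zero. Put
\begin{gather*}
\bS=-\nabla\u+\Rey\u\otimes\e_1+qI-\Z,\qquad\F=\Z+\chi\bS,\qquad\bphi=-\bS\nabla\chi,\\
\U=\sum_j\de_j\Phi_\Rey*\F_{\cdot j}+\Phi_\Rey*\bphi,\qquad Q=\Delta^{-1}\dv\dv\F+\Delta^{-1}\dv\bphi.
\end{gather*}
Then $\u=\PP\U$, the function $q-Q$ is constant, and
\begin{equation}\label{L4}
\Rey^{\frac14}\nm{\u}_4+\nm{Q}_2\leq C\big(\nm{\Z}_2+\nm{\bS}_{L^2(B_3)}\big).
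\end{equation}
\end{theo}

\begin{proof}
The distribution $\dv\bS$ is supported in $\DD$. Therefore it equals $\chi\dv\bS=\dv(\chi\bS)+\bphi$, which means that
\begin{equation}\label{whole}
-\Delta\u+\Rey\de_1\u+\nabla q=\dv\F+\bphi,\qquad\dv\u=0\qquad\text{in }\rtri.
\end{equation}
By (\ref{weak}) and (\ref{kernel}) we have $\nabla\Phi\in L^{4/3,\infty}$, so (A) and scaling give $\Rey^{1/4}\nm{\nabla\Phi_\Rey*\F}_4\leq C\nm{\F}_2$. As $\Phi_\Rey\leq\abs{\x}^{-1}$ and $\bphi$ is supported in $B_3$, (A) also gives
\[
\nm{\Phi_\Rey*\bphi}_4+\nm{\Delta^{-1}\dv\bphi}_2\leq C\big(\nm{\bphi}_{12/11}+\nm{\bphi}_{6/5}\big)\leq C\nm{\bphi}_2 .
\]
Since the Riesz transforms are bounded on $L^4$ and $L^2$, the pair $(\PP\U,Q)$ obeys (\ref{L4}). It also solves (\ref{whole}). The field $\u-\PP\U\in L^6+L^4$ is solenoidal, and its curl is annihilated by $-\Delta+\Rey\de_1$. Its Fourier transform is thus supported at the origin. So this field is a polynomial, hence zero, and then $\nabla(q-Q)=\bnul$.
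\end{proof}

\begin{theo}\label{Oseenex}
Let $1\leq m\leq k$, $\Z\in L^2(\Om)$ and $\dv\Z\in W^{m-1,2}(\Om)$. Then (\ref{Oseen}) has exactly one solution in $V_m$, and with $C_*=C_*(\Om,k)$,
\[
\nm{(\u,q)}_{V_m}\leq C_*\big(\abs{\bc}+\nm{\Z}_2+\nm{\dv\Z}_{m-1,2}\big).
\]
\end{theo}

\begin{proof}
The solenoidal field $\bpsi=\frac12\curl(\chi\,\bc\times\x)$ equals $\bc$ on $B_2$. Since $\de_1$ is skew-symmetric, the Lax--Milgram lemma gives weak solutions in $\Om\cap B_n$, $n\geq3$, with $\u-\bpsi\in W_0^{1,2}$ and
\[
\nm{\u}_6+\nm{\nabla\u}_2\leq C(\abs{\bc}+\nm{\Z}_2).
\]
A weak limit solves (\ref{Oseen}). Its pressure, normalized to have mean zero on $\Om\cap B_3$, obeys the same bound in $L^2(\Om\cap B_3)$ by Ne\v{c}as' inequality. Hence so does $\bS$ in $L^2(B_3)$. Replace $q$ by $Q$ and use (\ref{L4}). The higher derivatives are then estimated inductively by (\ref{stokes1}) with $\G=\dv\Z-\Rey\de_1\u$.

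For uniqueness, let $(\u,q)\in V_1$ correspond to zero data. Test the equation with $\chi_n\u$, where $\chi_n(\x)=\chi(x_1/n^2,\x'/n)$. This gives
\[
\int_\Om\chi_n\abs{\nabla\u}^2\leq\int_\Om(\abs{\nabla\u}+\abs{q})\abs{\u}\abs{\nabla\chi_n}+\int_\Om\abs{\u}^2\abs{\de_1\chi_n}.
\]
The norms $\nm{\nabla\chi_n}_4$ and $\nm{\de_1\chi_n}_2$ are bounded, and $\nabla\chi_n=\bnul$ on $B_n$. As $\u\in L^4$, the right-hand side tends to zero. Hence $\u=\bnul$ and $q=0$.
\end{proof}

\subsection{Estimates in weighted spaces}

Fix $p>6$ and set
\[
a=1-\frac3p,\qquad b=1-\frac2p,\qquad A=a+\frac12=\frac{3b}2,
\]
\[
h(\x)=\abs{\x}^a(1+\Rey s(\x))^b,\qquad g(\x)=\abs{\x}^{1/2}h(\x).
\]
Uniformly in $\Rey$ we have
\begin{equation}\label{slow}
\abs{\nabla\log h}+\abs{\nabla\log g}\leq C,\qquad C^{-1}\leq h\leq Cg\qquad\text{in }\Om.
\end{equation}
The substitution $\x\mapsto\Rey\x$ turns $h$ and $g$ into $\Rey^{-a}$ and $\Rey^{-A}$ times the weights for $\Rey=1$.

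\begin{lem}\label{weights}
(i) If $\Rey=1$, then for all $\y,\ze\in\rtri$,
\begin{align}
h(\y+\ze)&\leq C(1+s(\ze))\big(h(\y)+\abs{\ze}^a\big),\label{w1}\\
\abs{g(\y+\ze)-g(\y)}&\leq C\abs{\ze}^{1/2}(1+s(\ze))^{3/2}\big(h(\y)+\abs{\ze}^a\big).\label{w2}
\end{align}
(ii) The Riesz transforms are bounded on $L^p(\rtri,h)$ and $L^p(\rtri,g)$, uniformly in $\Rey$.
\end{lem}

\begin{proof}
Let $\Rey=1$ and let $d(\x)$ be the distance from $\x$ to the ray $[0,\infty)\e_1$. Then $d$ is subadditive and $d^2\leq2\abs{\x}s\leq4d^2$. Consequently
\begin{equation}\label{sigma}
\sigma(\x):=\abs{\x}(1+s(\x))\approx\abs{\x}+d(\x)^2,\qquad\sigma(\y+\ze)\leq C(\sigma(\y)+\sigma(\ze)).
\end{equation}

(i) If $\abs{\ze}\leq2\abs{\y}$, then $h(\y+\ze)\leq3^a(1+s(\ze))^bh(\y)$ by the subadditivity of $s$. Otherwise $\abs{\y+\ze}\geq\abs{\ze}/2\geq\abs{\y}$. Since $h=\abs{\x}^{-1/p}\sigma^b$, (\ref{sigma}) then gives $h(\y+\ze)\leq C(h(\y)+h(\ze))$. This proves (\ref{w1}).

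Next, $\ze\cdot\nabla s(\x)=(\x'\cdot\ze'-\zeta_1s(\x))/\abs{\x}$. Applying $\abs{\x'}^2\leq2\abs{\x}s(\x)$ to both $\x$ and $\ze$, we find
\[
\abs{\ze\cdot\nabla g(\x)}\leq Ch(\x)\big(\abs{\ze}\abs{\x}^{-1/2}+\abs{\ze}^{1/2}s(\ze)^{1/2}\big).
\]
Integrate over $\x=\y+t\ze$, $0\leq t\leq1$. On this segment $h(\x)$ is bounded by the right-hand side of (\ref{w1}). Moreover $\int_0^1\abs{\y+t\ze}^{-1/2}\d t\leq C\abs{\ze}^{-1/2}$, because $\abs{\y+t\ze}\geq\big|\abs{\y}-t\abs{\ze}\big|$. This proves (\ref{w2}).

(ii) By scaling we may again take $\Rey=1$. For $w\in\{h,g\}$ we have $w^{-p'}=\abs{\x}^{-\alpha}(1+s)^{-\beta}$ with $\alpha>0$, $\beta=bp'<1$ and $\alpha+\beta\leq\frac52\beta<3$. The condition in (C) follows once we show that the mean of $w^{-p'}$ over any ball $E=B_r(\x_0)$ is at most $C\inf_Ew^{-p'}$.

If $\abs{\x_0}\leq2r$, then $E\subset B_{3r}$. By (\ref{vol}) the mean is at most $Cr^{-\alpha}(1+r)^{-\beta}$, which suffices. If $\lambda:=\abs{\x_0}>2r$, then by (\ref{sigma}) the function $w^{-p'}$ is comparable on $E$ with $\lambda^{\beta-\alpha}(\lambda+d^2)^{-\beta}$. The mean of $(\lambda+d^2)^{-\beta}$ is at most $\lambda^{-\beta}$. It is at most $Cr^{-2\beta}$, since $d\geq\abs{\x'}$ and $\beta<1$. It is at most $Cd(\x_0)^{-2\beta}$ if $d(\x_0)\geq2r$. Hence it is at most $C(\lambda+(d(\x_0)+r)^2)^{-\beta}\leq C\inf_E(\lambda+d^2)^{-\beta}$.
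\end{proof}

The next estimate takes the place of the results of \cite{Koch} and \cite{KrNoPo}.

\begin{theo}\label{scalar}
If $F\in L^2(\rtri)\cap L^p(\rtri,g)$ and $U=\de_j\Phi_\Rey*F$, then
\[
\Rey^{\frac12}\nm{hU}_p+\nm{g\nabla U}_p\leq C\nm{gF}_p.
\]
\end{theo}

\begin{proof}
By scaling we may take $\Rey=1$. The map $F\mapsto(U,\nabla U)$ is continuous from $L^2$ to $L^4\times L^2$, so by density we may take $F\in C_0^\infty(\rtri\setminus\{\bnul\})$. Define
\begin{gather*}
\Gamma(\ze)=\big(\abs{\ze}^{-5/2}+\abs{\ze}^{-3/2}\big)e^{-s(\ze)/8},\\
JG(\x)=\int_{\rtri}\Gamma(\x-\y)\Big(\abs{\y}^{-1/2}+\frac{\abs{\x-\y}^a}{g(\y)}\Big)G(\y)\d\y .
\end{gather*}
The operator $TF=\de_i(\de_j\Phi*F)$ has the symbol $-\xi_i\xi_j/(\abs{\xi}^2+\mathrm{i}\xi_1)$, so it is bounded on $L^p$ by (B). It is the principal value convolution with $\de_i\de_j\Phi$ plus a multiple of the identity. Hence
\[
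gTF(\x)-T(gF)(\x)=\int_{\rtri}(g(\x)-g(\y))\,\de_i\de_j\Phi(\x-\y)F(\y)\d\y .
\]
Now (\ref{kernel}), (\ref{w1}) and (\ref{w2}) give the pointwise bound
\[
h\abs{U}+\abs{gTF-T(gF)}\leq CJ(g\abs{F}).
\]
It remains to prove that $J$ is bounded on $L^p$. Multiplying out, we dominate $J$ by four operators $G\mapsto\KK*(wG)$:
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|l|l}
\KK(\ze)&w(\y)&r\\ \hline
\abs{\ze}^{-5/2}&\abs{\y}^{-1/2}&6/5\\
\abs{\ze}^{A-3}&\abs{\y}^{-A}&3/(3-A)\\
\abs{\ze}^{A-2}e^{-s(\ze)/8}&\abs{\y}^{-A}(1+s(\y))^{-b}&2/(2-A)\\
\abs{\ze}^{-3/2}e^{-s(\ze)/8}&\abs{\y}^{-1/2}&
\end{array}
\]
In the first three rows $1<r<4<p$, $\KK\in L^{r,\infty}(\rtri)$ and $w\in L^{r',\infty}(\rtri)$. For the third row this follows from (\ref{weak}), since $r'=2/A$ and $br'=4/3>1$. Thus (A) applies to these rows.

For the last row, note that $\mathrm{d}\ze'=2\pi\abs{\ze}\d s$ on each plane $\zeta_1=\mathrm{const}$, so that $\int\KK(\ze)\d\ze'\leq C\abs{\zeta_1}^{-1/2}$. Minkowski's inequality in the transversal variables yields
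\[
\nm{\KK*(wG)(x_1,\cdot)}_{L^p(\mathbb{R}^2)}\leq C\int_{\mathbb{R}}\abs{x_1-y_1}^{-1/2}\abs{y_1}^{-1/2}\nm{G(y_1,\cdot)}_{L^p(\mathbb{R}^2)}\d y_1 .
\]
We conclude by (A) with $n=1$ and $r=2$.
\end{proof}

For fields on $\Om$ we put
\[
N(\u)=\Rey^{\frac12}\nm{h\u}_p+\nm{g\nabla\u}_p+\nm{g\nabla^2\u}_p .
\]
By (\ref{slow}) and the embedding $W^{1,p}(\Om)\subset L^\infty(\Om)$,
\begin{equation}\label{sup}
\nm{h\u}_p+\nm{h\u}_\infty\leq C\Rey^{-\frac12}N(\u).
\end{equation}

\begin{theo}\label{Oseenw}
Let $(\u,q)\in V_k$ solve (\ref{Oseen}), and let $\Z,\dv\Z\in L^p(\Om,g)$. Then $(1+\Rey s)^{-1/2}q\in L^p(\Om,g)$ and
\[
N(\u)+\nm{g\nabla q}_p\leq CM,\qquad M:=\nm{(\u,q)}_{V_k}+\nm{g\Z}_p+\nm{g\dv\Z}_p .
\]
\end{theo}

\begin{proof}
We use Theorem \ref{repr}. Here $q=Q$, since both lie in $L^2$. By (\ref{sob}) and (\ref{slow}) we have $\nm{\bS}_{L^p(B_3)}\leq CM$, whence $\nm{g\F}_p+\nm{\bphi}_p\leq CM$. Theorem \ref{scalar} estimates the part of $\U$ which contains $\F$.

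The other part, $\U_0=\Phi_\Rey*\bphi$, satisfies $\nm{\U_0}_{W^{1,p}(B_6)}\leq CM$ by Young's inequality. If $\abs{\x}\geq6$ and $\abs{\y}\leq3$, then $\abs{\x-\y}\geq\abs{\x}/2$ and $s(\x-\y)\geq s(\x)-6$. So for $\abs{\x}\geq6$, by (\ref{kernel}),
\[
\Rey^{\frac12}h\abs{\U_0}+g\abs{\nabla\U_0}\leq CM\abs{\x}^{-3/p}\big(\abs{\x}^{-1/2}+\Rey^{\frac12}e^{-\Rey s/8}\big).
\]
By (\ref{vol}), the $p$-th power of the right-hand side has integral at most $CM^p(1+\Rey^{p/2-1})$ over this region. Since $\u=\PP\U$ and $\nabla\u=\PP\nabla\U$, Lemma \ref{weights}(ii) now gives
\[
\Rey^{\frac12}\nm{h\u}_p+\nm{g\nabla\u}_p\leq CM.
\]

Next take (\ref{stokes2}) with $\G=\dv\Z-\Rey\de_1\u$, multiply by $g(\x)$, raise to the power $p$ and integrate over $\abs{\x}>2$. By (\ref{slow}), this bounds $g\nabla^2\u$ and $g\nabla q$ in $L^p(\rtri\setminus B_3)$ by $CM$. On $\Om\cap B_3$ the same bound follows from (\ref{sob}).

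Finally, $\Delta^{-1}\dv\dv\F\in L^p(\rtri,g)$ by Lemma \ref{weights}(ii). The function $\Delta^{-1}\dv\bphi$ lies in $L^p_{loc}$ and is $O(\abs{\x}^{-2})$ at infinity. As $(1+\Rey s)^{-1/2}g\abs{\x}^{-2}\leq C\abs{\x}^{-5/p}$ in $\Om$, the claim about $q$ follows.
\end{proof}

\subsection{Transport equation}

\begin{theo}\label{trans}
Let $\dv\ve=0$, $\ve=\bnul$ on $\de\Om$, and $\nm{\ve}_{C^{k-1}(\overline\Om)}\leq\Lambda$. If $\We$ is small in terms of $\Lambda$, then for each $\B\in W^{k-1,2}(\Om)$ the equation
\[
\z+\We(\ve\cdot\nabla)\z=\B
\]
has exactly one solution in $W^{1,2}(\Om)$, and
\[
\nm{\z}_2\leq\nm{\B}_2,\qquad\nm{\z}_{k-1,2}\leq C\nm{\B}_{k-1,2}.
\]
If $\We$ is small in terms of $\Lambda$ and $p$, then also $\nm{g\z}_p\leq2\nm{g\B}_p$.
\end{theo}

\begin{proof}
Testing with $\z$ gives the $L^2$ bound and uniqueness. The flow $X_t$ of $\ve$ maps $\Om$ onto itself and preserves volume. By Gronwall's lemma its derivatives of orders $1,\dots,k-1$ are bounded for $\abs{t}\leq1$. The chain rule and the group property then give
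\[
\nm{\B\circ X_{-t}}_{k-1,2}\leq Ce^{Ct}\nm{\B}_{k-1,2},\qquad t\geq0.
\]
By (\ref{slow}) we have $g\circ X_t\leq e^{Ct}g$, so $\nm{g\,(\B\circ X_{-t})}_p\leq e^{Ct}\nm{g\B}_p$. For $C\We\leq\frac12$, the function
\[
\z=\int_0^\infty e^{-t}\,\B\circ X_{-\We t}\d t
\]
therefore obeys the stated bounds. Since $\de_t(\B\circ X_{-t})=-(\ve\cdot\nabla)(\B\circ X_{-t})$, an integration by parts in $t$ shows that it solves the equation.
\end{proof}

\section{The proof of Theorem \ref{maintheo}}

Put $K_0=2C_*$, fix $K\geq K_0$, and write $\ep=\Rey^{1/2}+\We$. From now on, constants may also depend on $K$ and $\bH$.

\subsection{Existence and uniqueness}

Let $\SS$ be the set of pairs $(\w,\tau)$ with
\[
\nm{(\w,\tau)}_{V_k}\leq K,\qquad\dv\w=0,\qquad\w=-\e_1\text{ on }\de\Om .
\]
It contains the solution $(\u_0,q_0)$ of (\ref{Oseen}) with $\Z=\bnul$ and $\bc=-\e_1$. By weak lower semicontinuity of the norms, it is complete in the metric of $V_1$.

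Let $(\w,\tau)\in\SS$, $\ve=\w+\e_1$ and $\C=\C(\w,\tau)$. We have $\Rey\nm{\w\otimes\w}_2\leq\Rey^{1/2}K^2$. Together with (\ref{sob}) and the fact that $W^{k,2}$ is an algebra, this gives $\nm{\C}_{k,2}\leq C\ep$. For small $\We$, Theorem \ref{trans} provides the solution $\z$ of (\ref{transport}). It satisfies
\begin{equation}\label{Z}
\z=\dv\Z,\qquad\Z=\C-\We\z\otimes\ve,\qquad\nm{\Z}_2+\nm{\z}_{k-1,2}\leq C\ep.
\end{equation}
By Theorem \ref{Oseenex}, $\M(\w,\tau)$ is well defined and its $V_k$ norm is at most $C_*(1+C\ep)$. So $\M(\SS)\subset\SS$ for small $\ep$.

Take a second pair $(\tilde\w,\tilde\tau)\in\SS$ and let $\delta=\nm{(\w-\tilde\w,\tau-\tilde\tau)}_{V_1}$. By (\ref{sob}), the functions $\w,\nabla\w,\tau$ and their counterparts with tildes are bounded in $W^{1,\infty}$, and $\nm{\w-\tilde\w}_\infty\leq C\delta$. Also $\Rey\nm{\w\otimes\w-\tilde\w\otimes\tilde\w}_2\leq2K\Rey^{1/2}\delta$. Hence $\|\C-\tilde\C\|_{1,2}\leq C\ep\delta$. Subtracting the equations, we get
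\begin{gather*}
(\z-\tilde\z)+\We(\ve\cdot\nabla)(\z-\tilde\z)=\dv(\C-\tilde\C)-\We[(\w-\tilde\w)\cdot\nabla]\tilde\z,\\
\Z-\tilde\Z=\C-\tilde\C-\We(\z-\tilde\z)\otimes\ve-\We\tilde\z\otimes(\w-\tilde\w).
\end{gather*}
Testing the first line with $\z-\tilde\z$ and then using the second, we obtain
\[
\nm{\z-\tilde\z}_2+\|\Z-\tilde\Z\|_2\leq C\ep\delta.
\]
Theorem \ref{Oseenex} with $m=1$ and $\bc=\bnul$ now gives $\nm{\M(\w,\tau)-\M(\tilde\w,\tilde\tau)}_{V_1}\leq C\ep\delta$.

For small $\ep$, the map $\M$ is thus a contraction of $\SS$ and has exactly one fixed point. By the uniqueness statements in Theorems \ref{Oseenex} and \ref{trans}, its fixed points are precisely the solutions of (\ref{side})--(\ref{Pr3}) that lie in $\SS$. This proves (i).

\subsection{Weighted estimates}

The weight $g$ increases with $\Rey$. By Remark \ref{remomega}, the hypothesis of (ii) therefore gives $\nm{g\f}_p+\nm{g\bH}_p\leq C$ uniformly in $\Rey\leq1$. For $L\geq1$ let
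\[
\SS_L=\{(\w,\tau)\in\SS:\ N(\w)\leq L\}.
\]
By Fatou's lemma, this set is closed in the metric of $V_1$. We look for an $L$ such that it is nonempty and invariant under $\M$. The constants below do not depend on $L$.

Let $(\w,\tau)\in\SS_L$. Since $\w,\nabla\w,\tau,\nabla\tau$ are bounded by (\ref{sob}), we have pointwise
\[
\abs{\C}+\abs{\dv\C}\leq C\Rey\big(\abs{\bH}+\abs{\f}+\abs{\w}^2\big)+C\ep\big(\abs{\nabla\w}+\abs{\nabla^2\w}\big).
\]
Only $\abs{\w}^2$ needs attention. Because $p>6$, the number $\theta=1/(2a)$ lies in $(0,1)$. We have $\abs{\x}^{1/2}\leq h^\theta$, so $g\abs{\w}^2\leq(h\abs{\w})^{1+\theta}\abs{\w}^{1-\theta}$. By (\ref{sup}),
\[
\Rey\,\big\|g\abs{\w}^2\big\|_p\leq C\Rey\nm{h\w}_p\nm{h\w}_\infty^\theta\leq C\Rey^{\frac{1-\theta}2}L^{1+\theta}.
\]
Theorem \ref{trans} and (\ref{Z}) now yield, for small $\We$,
\begin{equation}\label{Zw}
\nm{g\z}_p+\nm{g\Z}_p\leq C\big(1+\ep L+\Rey^{\frac{1-\theta}2}L^{1+\theta}\big).
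\end{equation}
Apply Theorem \ref{Oseenw} to $(\u_0,q_0)$ and to $(\u,q)=\M(\w,\tau)$. We obtain a constant $C_1\geq1$ such that
\[
N(\u_0)\leq C_1,\qquad N(\u)\leq C_1\big(1+\ep L+\Rey^{\frac{1-\theta}2}L^{1+\theta}\big).
\]
Choose $L=2C_1$, and then $\Rey_0,\We_0$ so small that $\ep L+\Rey^{(1-\theta)/2}L^{1+\theta}\leq1$. Then $(\u_0,q_0)\in\SS_L$ and $\M(\SS_L)\subset\SS_L$. The iterates of $(\u_0,q_0)$ converge in $V_1$ to the solution $(\u,q)$ from (i), which therefore belongs to $\SS_L$.

In view of (\ref{sup}), we conclude that $h\u\in L^p\cap L^\infty$ and $g\nabla\u,\,g\nabla^2\u\in L^p$. By (\ref{Zw}), Theorem \ref{Oseenw} applies to the fixed point itself and gives $g\nabla q\in L^p$ and $(1+\Rey s)^{-1/2}gq\in L^p$. By Remark \ref{remomega}, these inclusions imply all those in (ii). \qed

\end{document}
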